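# Subquadratic Symbolic Algorithms for Büchi and Parity Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give faster symbolic algorithms for a basic problem of verification and synthesis: compute the almost-sure winning set of a stochastic game with an $\omega$-regular objective. This problem includes the qualitative analysis of Markov decision processes (MDPs) and $\mu$-calculus model checking. A symbolic algorithm sees its input only through set operations and one-step neighborhoods. For games with $n$ vertices, the bound of $O(n^2)$ symbolic operations for Büchi objectives dates from the 1980s. Subquadratic bounds were known for graphs and MDPs, but not in the presence of an adversary.

We break the quadratic barrier for every fixed $\omega$-regular objective. For every fixed $d$, we solve parity games with $d$ priorities with $O(n^{2-\epsilon})$ symbolic operations, where $\epsilon=d^{-O(d)}>0$, while storing polylogarithmically many sets of vertices. For Büchi and reachability objectives in stochastic games we need $\widetilde O(n^{5/3})$ operations on $O(\log n)$ sets of vertices. This improves to $O(n^{3/2})$ operations on $O(\log n)$ sets if sets of edges may be stored. All our algorithms are deterministic.

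## I. Introduction

Deciding whether a system can guarantee a liveness property amounts to evaluating a least fixpoint nested in a greatest one. We show that such nested fixpoints can be evaluated with a subquadratic number of symbolic steps. We first describe the problem and the model of computation, then the earlier work, and then our results.

*Büchi and parity games.* Two players, and possibly chance, move a token along the edges of a directed graph with $n$ vertices. With a Büchi objective, player 1 wants to visit a given set infinitely often. With a parity objective, every vertex has one of $d$ priorities, and she wants the least priority that occurs infinitely often to be even. The task is to compute the vertices from which she succeeds with probability 1.

*Applications.* Every $\omega$-regular objective can be expressed by a parity objective on a product graph, and $\mu$-calculus model checking reduces to parity games [12]. Games without chance are the standard model of reactive synthesis. Games without player 2 are MDPs, the standard model of probabilistic verification. Typically the specification is small and the system is huge, so we regard $d$ as fixed.

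*Symbolic model and algorithms.* Large systems are represented implicitly, for instance by binary decision diagrams. A symbolic algorithm manipulates whole sets of vertices and accesses the edges by asking for the predecessors or successors of a set. Its resources are the number of symbolic operations and the symbolic space, which is the number of sets held at once. The basic model stores only vertex sets [4]. The model of Chatterjee, Dvořák, Henzinger and Svozil [6] also stores edge sets. We treat both.

*Previous results and main open question.*

- *Graphs.* Strongly connected components, and hence Büchi objectives, take $O(n)$ operations [14], which is optimal [4].
- *MDPs.* Büchi objectives take $O(n\sqrt{|E|})$ operations [8]. The first bound below $n^2$ for all densities is due to [6]. For $0<\epsilon\le 1/2$, that work computes maximal end-components and solves parity objectives with $\widetilde O(n^{2-\epsilon})$ operations and $\widetilde O(n^{\epsilon})$ space, using edge sets.
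- *Games.* Fixpoint iteration solves Büchi games with $O(n^2)$ operations [13]. A long line of work, including [1, 3, 5, 16, 17, 20], brought the bound for every fixed $d$ down to $\widetilde O(n^2)$. Parys [21] proved that $\Omega(n^2/\log n)$ evaluations are necessary for one fixpoint alternation over a monotone function given as a black box.

To our knowledge, it has been open whether $O(n^{2-\epsilon})$ operations suffice for games, even for Büchi objectives.

*Our contributions.* We answer this question positively for every fixed number of priorities.

| Problem | Stored sets | Operations | Space | Result |
|---|---|---|---|---|
| Büchi and reachability, stochastic games | vertices and edges | $O(n^{3/2})$ | $O(\log n)$ | Theorem 2 |
| Büchi and reachability, stochastic games | vertices | $\widetilde O(n^{5/3})$ | $O(\log n)$ | Theorem 3 |
| Parity games, fixed $d$ | vertices | $O(n^{2-d^{-O(d)}})$ | $\widetilde O(1)$ | Theorem 4 |

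The saving in the last row is small when $d$ is large, and we have not optimized it.

*Technical contribution.* As in progress-measure algorithms [15], we keep a lower bound on the rank of every vertex. Ranks can increase $\Theta(n^2)$ times in total, so we group them into coarse *levels*. Three ideas make this efficient.

1. We test all levels simultaneously. With vertex sets only, edges between levels make the tests interfere. We separate them by coloring the levels, using the fact that a set whose removal removes little else has few relevant neighbors. This step uses the structure of the graph, so the black-box bound of [21] does not apply.
2. We let the recently promoted vertices *jump* over many levels, at a cost that their earlier promotions pay for. A losing set of $k$ vertices interrupts its jump at most $k$ times, however many levels it has to climb.
3. For parity objectives, we turn the recursive calls of [20] into data structures that remember their levels between calls. Small losing sets are handled by jumps. Large ones are handled by solving single levels exactly, which is subquadratic by induction on $d$.

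Several ingredients are borrowed. Ranks are encoded in binary as in [5]. The separate treatment of small and large dominions comes from [18], and the use of low degrees inside small dominions from [7]. Our coloring is the classical construction from lines over a finite field [19]. Accumulating violating vertices resembles Clarkson's algorithm for linear programming [10]. Lifting groups of vertices together also appears in [2], without a subquadratic bound.

*Implications.* Every fixed $\omega$-regular objective on stochastic games, and every fixed $\mu$-calculus formula, can be evaluated with truly subquadratically many operations in polylogarithmic symbolic space (Corollary 1). For reachability and Büchi objectives in MDPs, Theorem 2 lowers the time-space product of [6] from $\widetilde O(n^2)$ to $\widetilde O(n^{3/2})$.

## II. Preliminaries

*Games.* A *stochastic game* is a directed graph $(V,E)$ without sinks, with a partition $(V_1,V_2,V_R)$ of $V$. We write $n=|V|$, and $\mathit{Out}(v)$ and $\mathit{In}(v)$ for the successors and predecessors of $v$. Player $i$ chooses the successor of a vertex in $V_i$. The successor of $v\in V_R$ is drawn from a distribution with support $\mathit{Out}(v)$. A *two-player game* has $V_R=\emptyset$.

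*Objectives.* A Büchi objective is given by the set $B$ to be visited infinitely often. A parity objective is given by the sets $P_0,\dots,P_{d-1}$ of vertices of each priority. The set $\mathsf{Win}$ consists of the vertices from which player 1 can satisfy the objective with probability 1 against every strategy of player 2. Reachability of $B$ becomes a Büchi objective once $B$ is made absorbing, which costs $O(1)$ per symbolic operation.

*Instances and traps.* Let $\mathsf{Pre}(X)$ and $\mathsf{Post}(X)$ be the sets of predecessors and successors of vertices in $X$. Define the monotone operator
$$\Phi(X)=\{v\in V_2:\mathit{Out}(v)\cap X\ne\emptyset\}\cup\{v\notin V_2:\mathit{Out}(v)\subseteq X\}.$$
An *instance* is a pair $(Y,Q)$ of disjoint vertex sets. Intuitively, $Y$ is conceded to player 2, $Q$ is undecided, and the rest is conceded to player 1. A *trap* of $(Y,Q)$ is a set $U\subseteq Q$ with $U\subseteq\Phi(Y\cup U)$. It is *$k$-small* if
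$$\mathrm{ext}(U)=U\cup(Q\cap V_2\cap\mathsf{Pre}(U))$$
has at most $k$ elements. The following is immediate from monotonicity.

**Observation 1.** *Let $U$ be a trap of $(Y,Q)$. Let $(Y',Q')$ be an instance with $Q'\subseteq Q$ and $Y\cup(U\setminus Q')\subseteq Y'$. Then $U\cap Q'$ is a trap of $(Y',Q')$, and it is $k$-small if $U$ is.*

*Closed sets.* A set $S$ is *closed* if every vertex of $S\cap V_1$ has a successor in $S$ and every other vertex of $S$ has all its successors in $S$. We write $\mathsf{Trim}(S,D)$ for the largest closed subset of $S\setminus D$. In this language, the standard fixpoint formula for almost-sure Büchi objectives reads as follows.

**Theorem 1 ([9, 11]).** *For a Büchi objective $B$, the set $\mathsf{Win}$ is the largest closed set $S$ such that $(V\setminus S,\,S\setminus B)$ has no nonempty trap.*

### A. Symbolic Model of Computation

The algorithm receives $V_1,V_2,V_R$ and the sets that describe the objective. In the *vertex-set model*, the symbolic operations are $\mathsf{Pre}$, $\mathsf{Post}$, $\cup$, $\cap$, $\setminus$, equality and cardinality, all applied to vertex sets. The *edge-set model* [6] also allows products $X\times X'$, Boolean operations on edge sets, and the predecessor operation $\mathsf{Pre}_F$ for a stored edge set $F$. Every stored set is one unit of space.

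We count all of these operations. The notation $\widetilde O$ hides powers of $\log n$. The ordinary running time of each of our algorithms is within a factor $\widetilde O(1)$ of its bound on symbolic operations, and its ordinary memory is $\widetilde O(1)$ words. In particular, the graph is never copied into ordinary memory.

One evaluation of $\Phi$ takes $O(1)$ operations. Iterating $X\gets X\cap\Phi(Y\cup X)$ from $X=Q$ finds the largest trap $U$ of $(Y,Q)$ with $O(1+|Q\setminus U|)$ operations. Similarly, repeatedly deleting the vertices that violate closedness finds $S'=\mathsf{Trim}(S,D)$ with $O(1+|S\setminus S'|)$ operations.

## III. Algorithmic Tools

### A. Labelings

A labeling $\lambda:Q\to\{0,\dots,L\}$, with $1\le L=O(n)$, is stored as $O(\log n)$ *bit sets*, one for each binary digit. We call $\lambda(v)$ the *level* of $v$. The sets $Q_j$ and $Q_{>j}$ consist of the vertices of $Q$ whose current level is $j$ and greater than $j$, respectively. To *promote* a set is to add 1 to its labels. Promotion, comparison of two labelings, and extraction of $Q_j$ or $Q_{>j}$ take $O(\log n)$ operations.

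A *sweep* produces $Q_0,\dots,Q_L$ in order, and hence also the sets $Q_{>j}$, with $O(L)$ operations and $O(\log n)$ sets. It traverses the binary tree of label prefixes depth-first and splits the current set by one bit set at each node. Conversely, if the classes of a new labeling arrive in increasing order, the same traversal assembles its bit sets within the same bounds. Each node returns the union of the classes below it, and adds the union returned by its right child to the bit set for its depth.

### B. Testing All Levels at Once

For an instance $(Y,Q)$ with a labeling, and for $X\subseteq Q$, define
$$\Gamma(X)=\bigcup_{j=0}^{L}\Big(Q_j\cap\Phi\big(Y\cup Q_{>j}\cup(X\cap Q_j)\big)\Big).$$
Thus $\Gamma$ performs one step in each of the instances $(Y\cup Q_{>j},Q_j)$.

**Lemma 1.** *The following can be done in symbolic space $O(\log n)$.*

*(a) In the edge-set model, after $O(L)$ operations of preprocessing, each evaluation of $\Gamma$ takes $O(1)$ operations.*

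*(b) Let $1\le k=O(n)$. In the vertex-set model, $\widetilde O(k^2+L)$ operations of preprocessing yield a set $K\subseteq Q$ that contains every $k$-small trap of $(Y,Q)$. Afterwards, for any $X\subseteq K$, computing $K\cap\Gamma(X)$ takes $\widetilde O(k+\sqrt L)$ operations.*

*Proof.* Compute $\Gamma(\emptyset)$ and $\Gamma(Q)$ by a sweep. Let $F$ be the set of edges whose two ends lie in $Q$ and have the same level. Then
$$\Gamma(X)=\Big(V_2\cap\big(\Gamma(\emptyset)\cup\mathsf{Pre}_F(X)\big)\Big)\cup\Big(\Gamma(Q)\setminus\big(V_2\cup\mathsf{Pre}_F(Q\setminus X)\big)\Big).\tag{1}$$
For (a), obtain $F$ by intersecting $E$ with $(T\times T)\cup((Q\setminus T)\times(Q\setminus T))$ for every bit set $T$.

For (b), choose a prime $q\ge\max(2k,\sqrt{L+1})$ with $q=O(k+\sqrt L)$. Write $\lambda(v)=x+qy$ with $0\le x,y<q$. For each *slope* $s\in\{0,\dots,q-1\}$, give $v$ the color $(x+sy)\bmod q$. Two different levels have the same color for at most one slope. The bit sets of a coloring are computed by schoolbook arithmetic with $\widetilde O(1)$ operations and $O(\log n)$ sets.

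The *neighbors* of $v\in Q$ are the vertices of $\mathit{In}(v)\cap Q\cap V_2$ and, if $v\notin V_2$, those of $\mathit{Out}(v)\cap Q$. Let $K_s$ consist of the vertices of $Q$ that, under slope $s$, have no neighbor with the same color and a different level. Its complement in $Q$ is the union of the sets
$$Z'\cap\big((\mathsf{Pre}(Z'')\setminus V_2)\cup\mathsf{Post}(Z''\cap V_2)\big),$$
where $(Z',Z'')$ is $(Z\cap T,Z\setminus T)$ or $(Z\setminus T,Z\cap T)$ for a color class $Z$ and a bit set $T$ of $\lambda$. Hence $K_s$ is computed with $\widetilde O(q)$ operations.

Call a vertex *light* if it lies in at least $q/2$ of the sets $K_s$. A counter labeling finds the light vertices with $\widetilde O(q^2)$ operations. If $U$ is a $k$-small trap, all neighbors of a vertex in $U$ belong to $\mathrm{ext}(U)$. Such a vertex lies in at least $q-k\ge q/2$ of the sets $K_s$, so it is light.

By averaging, some $K_s$ contains at least half of any given set of light vertices. We can therefore greedily choose a set $J$ of $O(\log n)$ slopes such that $K=\bigcup_{s\in J}K_s$ contains all light vertices. Recomputing the sets $K_s$ one at a time, this takes $\widetilde O(q^2)$ operations. We store only the chosen sets.

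For $X\subseteq K$ and $X'\subseteq Q$ we now have
$$V_2\cap\mathsf{Pre}_F(X)=\bigcup_{s,Z}\big(V_2\cap Z\cap\mathsf{Pre}(X\cap K_s\cap Z)\big),$$
$$(K\setminus V_2)\cap\mathsf{Pre}_F(X')=\bigcup_{s,Z}\big((K_s\setminus V_2)\cap Z\cap\mathsf{Pre}(X'\cap Z)\big),$$
where $s$ ranges over $J$ and $Z$ over the color classes of $s$. Indeed, the ends of an edge in $F$ have the same color under every slope. Conversely, an edge used on a right-hand side joins a vertex of $K_s$ to a neighbor of the same color, so it belongs to $F$. Substituting into (1) gives $K\cap\Gamma(X)$ with $\widetilde O(q)$ operations. ∎

### C. Jumps

A *jump* of $W\subseteq Q$ treats the levels $j=0,\dots,L-1$ in this order and promotes a subset of $W\cap Q_j$ at level $j$. A vertex can climb many levels in one jump.

**Lemma 2.** *Let $U\subseteq Q$. Suppose that a jump of $W$ promotes all of $U\cap Q_j$ whenever, at the turn of level $j$, this is the lowest level of $U$ and $U\cap Q_j\subseteq W$. Then after the jump either $U\subseteq Q_L$, or the lowest level of $U$ contains a vertex of $U\setminus W$.*

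*Proof.* Suppose that the final lowest level of $U$ is $j<L$. At the turn of $j$, no vertex of $U$ was below $j$, since it would have stayed there. If $U\cap Q_j\subseteq W$ had held then, level $j$ would have been emptied of $U$ for good. So $U\cap Q_j$ contained a vertex outside $W$, and that vertex did not move. ∎

### D. Dominions and Universal Sequences

This subsection recalls standard facts about two-player parity games. They are used only in Section V.

Let $U$ and $Y$ be disjoint. Keep one outgoing edge of each vertex in $U\cap V_i$ and all outgoing edges of the other vertices of $U$. We call $U$ an *$i$-dominion towards $Y$* if this can be done so that all kept edges end in $U\cup Y$ and player $i$ wins every cycle of kept edges. A cycle is won by player 1 if its least priority is even, and by player 2 otherwise.

A *dominion of* $(Y,Q)$ is a 2-dominion $U\subseteq Q$ towards $Y$. It is in particular a trap.

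**Lemma 3.** *Let $U$ be an $i$-dominion towards $Y$.*

*(a) If $U'\subseteq U$ is disjoint from $Y'\supseteq Y\cup(U\setminus U')$, then $U'$ is an $i$-dominion towards $Y'$. In particular, Observation 1 also holds for dominions.*

*(b) Suppose that all priorities in $U$ are at least $p$, and that the parity of $p$ is losing for player $i$. Then $U$ has a partition $U_1,\dots,U_r$ in which every prefix union $U_{\le t}$ is an $i$-dominion towards $Y$. Moreover, every part $U_t$ that meets $P_p$ is a single vertex from which player $i$ can force the next vertex into $Y\cup U_{<t}$.*

*Proof.* For (a), keep the same edges. For (b), list the strongly connected components of the kept edges on $U$ so that no edge leads to a later component. A vertex of priority $p$ lies on no cycle of kept edges. ∎

Memoryless determinacy [12], applied after making the vertices outside $Q$ absorbing, gives the following. An instance $(Y,Q)$ has a largest dominion $\mathsf{Sol}(Y,Q)$, and $Q\setminus\mathsf{Sol}(Y,Q)$ is the largest 1-dominion towards $V\setminus(Y\cup Q)$ contained in $Q$. In particular, $\mathsf{Win}=V\setminus\mathsf{Sol}(\emptyset,V)$.

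For a power of two $x$, define a sequence by $\sigma(1)=(1)$ and $\sigma(x)=\sigma(x/2),x,\sigma(x/2)$. It has $2x-1$ terms. Each power of two $y\le x$ occurs $x/y$ times, so the sum of the terms is $x(1+\log_2x)$.

**Lemma 4 ([16, 20]).** *Every sequence of positive integers with sum at most $x$ is dominated termwise by a subsequence of $\sigma(x)$.*

*Proof.* The case $x=1$ is clear. Otherwise, if the running sum ever exceeds $x/2$, match the first term at which it does to the middle term $x$. The terms on either side have sum at most $x/2$, so induction applies. If it never does, use the first copy of $\sigma(x/2)$. ∎

## IV. Symbolic Büchi Games

### A. Algorithm Description

The algorithm has positive integer parameters $\tau$ and $L$ with $\tau L\ge n$. It maintains a closed set $S\supseteq\mathsf{Win}$ and two labelings $z\le\lambda$ on $S\setminus B$. Levels refer to $\lambda$. The difference $\lambda(v)-z(v)$ is a credit: every promotion earns one unit, and every participation in a jump costs one unit.

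**Procedure SymBüchi.** Set $S\gets V$ and $\lambda,z\gets0$. Perform $n$ rounds of the following steps and return $S$. Throughout, $Y=V\setminus S$ and $Q=S\setminus B$.

1. *Lift.* Set $X\gets Q$, repeat $X\gets\Gamma(X)$ exactly $\tau$ times, and promote $X$.
2. *Pay.* Set $W\gets\{v\in Q:z(v)<\lambda(v)\}$ and add 1 to $z$ on $W$.
3. *Jump.* For $j=0,\dots,L-1$, promote the largest trap of $(Y\cup Q_{>j},\,W\cap Q_j)$.
4. *Remove.* Set $S\gets\mathsf{Trim}(S,Q_L)$.

Every round starts with $Q_L=\emptyset$, so no label exceeds $L$.

### B. Correctness

For the analysis, put $R_0=V$ and
$$R_{i+1}=(V\setminus\mathsf{Win})\cup(\Phi(R_i)\setminus B).$$
This sequence decreases and is constant from $i=n$ on. The set $R_n\cap\mathsf{Win}$ is then a trap of $(V\setminus\mathsf{Win},\mathsf{Win}\setminus B)$, so it is empty by Theorem 1.

**Lemma 5.** *At all times, $\mathsf{Win}\subseteq S$ and $Q_j\subseteq R_{\tau j}$ for every $j$.*

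*Proof.* Both statements hold initially. While they hold, $Y$ is contained in every $R_i$, and $Q_{>j}\subseteq R_{\tau(j+1)}$. Thus, for $0\le i<\tau$,
$$X\subseteq R_{\tau j+i}\quad\Longrightarrow\quad Q\cap\Phi(Y\cup Q_{>j}\cup X)\subseteq R_{\tau j+i+1}.\tag{2}$$
Applying (2) for $i=0,\dots,\tau-1$ shows that the vertices which Lift promotes from level $j$ lie in $R_{\tau(j+1)}$. A set $X$ which Jump promotes from level $j$ satisfies $X\subseteq Q_j\cap\Phi(Y\cup Q_{>j}\cup X)$, so the same conclusion holds for it. Finally, $Q_L\subseteq R_{\tau L}$ is disjoint from $\mathsf{Win}$. Since $\mathsf{Win}$ is closed, Remove preserves $\mathsf{Win}\subseteq S$. ∎

The next lemma is the key step. Its bound does not depend on the number of levels.

**Lemma 6.** *If $U$ is a nonempty trap of $(Y,Q)$ at the start of a round, then $U\cap S=\emptyset$ after $|U|$ rounds.*

*Proof.* By Observation 1, $U\cap S$ is a trap at the start of every later round. Consider a round at whose start it is nonempty, and let $\theta$ be its lowest level at that time. Call $u\in U\cap S$ *caught* in this round if $z(u)\le\theta$ at that time. Since $z\le\lambda$, the vertices of $U\cap Q_\theta$ are caught.

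The set $U\cap Q_\theta$ is a trap of $(Y\cup Q_{>\theta},Q_\theta)$. It therefore survives every application of $\Gamma$ and is promoted by Lift. After Lift, all of $U\cap S$ has level at least $\theta+1$. Consequently every caught vertex belongs to $W$. Its value of $z$ becomes at most $\theta+1$, so it is caught again in the next round unless it is removed.

By Observation 1, Lemma 2 applies to the jump and the set $U\cap S$. In its first case, $U\cap S\subseteq Q_L$, and this set is removed. In its second case, the lowest level of $U\cap S$ after the jump contains a vertex $u\in U\setminus W$. This vertex was not caught, and it is either removed or caught in the next round.

Hence every round that does not remove all of $U\cap S$ decreases the number of uncaught vertices. Initially this number is at most $|U|-1$. ∎

**Proposition 1.** *SymBüchi returns $\mathsf{Win}$.*

*Proof.* Suppose that at least $t$ vertices have been removed after $t$ rounds, as is true for $t=0$. If there is a nonempty trap $U$ at that time, then $t+|U|\le n$. By Lemma 6, at least $t+|U|$ vertices have been removed after $t+|U|$ rounds. Repeating this argument, we reach a time $t\le n$ with no nonempty trap. Then $S\subseteq\mathsf{Win}$ by Theorem 1, and Lemma 5 gives $S=\mathsf{Win}$ from that time on. ∎

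### C. Symbolic Operations and Space

**Theorem 2.** *In the edge-set model, the almost-sure winning set of a stochastic game with a Büchi or reachability objective can be computed with $O(n^{3/2})$ symbolic operations and symbolic space $O(\log n)$.*

*Proof.* By Lemma 1(a), Lift and Pay take $O(L+\tau+\log n)$ operations per round.

Jump reads the old labels and assembles the new ones in one sweep, carrying along the set promoted from the previous level. The trap computation at level $j$ costs $O(1)$, plus $O(1)$ for each vertex of $W$ that it discards. A discarded vertex stays at level $j$ and is not considered again in this jump. Thus Jump takes $O(L+|W|)$ operations.

Every membership in $W$ increases $z(v)$, which never exceeds $L$. So the sum of $|W|$ over all rounds is at most $nL$. The calls to $\mathsf{Trim}$ cost $O(n)$ together. The total is $O(n(\tau+L+\log n))$, and we choose $\tau=L=\lceil\sqrt n\rceil$. The labelings and sweeps use $O(\log n)$ sets. ∎

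### D. Avoiding Edge Sets

**Theorem 3.** *In the vertex-set model, the same sets can be computed with $\widetilde O(n^{5/3})$ symbolic operations and symbolic space $O(\log n)$.*

*Proof.* Let $k=\tau=\lceil n^{1/3}\rceil$ and $L=k^2$. We make two changes.

- In Lift, compute $K$ by Lemma 1(b), start from $X=K$, and iterate $X\gets K\cap\Gamma(X)$.
- At the end of every $k$th round, compute the largest trap $D$ of $(Y,Q)$ and set $S\gets\mathsf{Trim}(S,D)$.

Lemma 5 remains true. The new Lift promotes a subset of what the old one would promote. A trap of $(Y,Q)$ lies in every $R_i$, by induction on $i$, so it avoids $\mathsf{Win}$. Lemma 6 remains true for $k$-small traps, because $U\cap S$ stays $k$-small and is therefore always contained in $K$.

Now consider a trap $U$ with $|\mathrm{ext}(U)|>k$ at a time $t$ as in the proof of Proposition 1. Then $t+k\le n$, and the second change removes $U$ within $k$ rounds. Since $S$ is closed, all of $\mathrm{ext}(U)$ is removed by then. So that proof continues from time $t+k$.

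Lift now costs $\widetilde O(k^2+L+\tau(k+\sqrt L))=\widetilde O(k^2)$ per round. The jumps cost $O(nL)$ in total, and the additional trap computations cost $O(n^2/k)$. ∎

## V. Symbolic Parity Games

We now consider two-player games with a fixed number $d$ of priorities. Hidden constants and powers of $\log n$ may depend on $d$. The parameters $a,k,\tau$ are powers of two. They at most double when one priority is removed, so they remain $O(n)$.

### A. Filters

A *witness* is a pair $(N,H)$ where $H$ is a 1-dominion towards $N$. An instance $(Y,Q)$ *respects* it if $Y\cap(N\cup H)=\emptyset$ and $Q\cap N=\emptyset$. Witnesses occur only in the analysis.

Let $I=\{p,\dots,p+c-1\}$. An *$(a,k)$-filter for $I$* is a data structure that receives a sequence of instances $(Y,Q)$, called *queries*, in which all priorities of $Q$ lie in $I$. It answers each query with a set $D\subseteq Q$ such that:

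- **(F1)** $D$ contains every $k$-small dominion of $(Y,Q)$.
- **(F2)** If a witness $(N,H)$ has $|H|\le a$, has all priorities of $H$ in $I$, and is respected by the current and all earlier queries, then $D\cap H=\emptyset$.

The memory of each of our filters consists of $\widetilde O(1)$ initially empty sets. A query inspects and changes them only inside $Q$. For $c=0$ we have $Q=\emptyset$, and the filter returns $\emptyset$.

For queries $(Y^{(t)},Q^{(t)})$ with $t=1,\dots,m$, put $s=|\bigcup_tQ^{(t)}|$ and define the *load*
$$\Lambda=as+k\sum_{t=1}^m\big(a+|Q^{(t)}|\big).$$
Our goal is a filter whose total cost is polynomially smaller than its load. We first show that an even least priority is essentially free.

**Lemma 7.** *Let $p$ be even. From $(a,k')$-filters $\mathcal F_{k'}$ for $I\setminus\{p\}$, one for each power of two $k'\le k$, we obtain an $(a,k)$-filter for $I$. Each $\mathcal F_{k'}$ receives load at most $\Lambda$. The remaining work is $O(k)$ operations per query, hence $O(\Lambda/a)$ in total.*

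*Proof.* On a query $(Y,Q)$, set $D\gets\emptyset$. For each term $k'$ of $\sigma(k)$ perform the following steps, and finally return $D$.

1. $D\gets D\cup(Q\cap\Phi(Y\cup D))$.
2. $D\gets D\cup\mathcal F_{k'}\big(Y\cup D,\;Q\setminus(D\cup P_p)\big)$.
3. $D\gets D\cup(Q\cap\Phi(Y\cup D))$.

The cost statements hold because $\mathcal F_{k'}$ is called $k/k'$ times per query.

For (F2), we show that $D\cap H=\emptyset$ is invariant. From $H$, player 1 can force the next vertex into $N\cup H$, which is disjoint from $Y\cup D$. So steps 1 and 3 add no vertex of $H$. Every query made in step 2 respects the fixed witness $(N\cup(H\cap P_p),H\setminus P_p)$, so step 2 adds none either.

For (F1), partition a $k$-small dominion $U$ by Lemma 3(b), and put
$$k_t=|\mathrm{ext}(U_{\le t})\setminus\mathrm{ext}(U_{<t})|.$$
These numbers have sum at most $k$. Suppose that an iteration with $k'\ge k_t$ starts with $\mathrm{ext}(U_{<t})\subseteq D$. If $U_t$ meets $P_p$, step 1 adds it to $D$. Otherwise $U_t\setminus D$ is a $k_t$-small dominion of the query in step 2, and that step adds it. In both cases, $\mathrm{ext}(U_{\le t})\subseteq D$ after step 3. Indices with $k_t=0$ need no iteration. Lemma 4 now gives $U\subseteq D$ at the end. ∎

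The next lemma is the algorithm of [20] in our terminology; see also [1, 17]. We call it the *basic filter*.

**Lemma 8.** *There is an $(a,k)$-filter for $I$ without memory that uses $\widetilde O(ak)$ operations per query. Its sequence of instructions depends only on $a,k,I$. Starting from $Q$ and the sets $Q\cap P_i$, each instruction is a Boolean operation on subsets of $Q$ or a step $X\mapsto Q\cap\Phi(Y\cup X)$.*

*Proof.* Use induction on $c$. For even $p$, apply Lemma 7. For odd $p$, let $\mathcal F_{a'}$ be the basic $(a',k)$-filter for $I\setminus\{p\}$. Set $D\gets Q$. For each term $a'$ of $\sigma(a)$ perform the following steps, and finally return $D$.

1. $D\gets D\cap\Phi(Y\cup D)$.
2. $D\gets(D\cap P_p)\cup\mathcal F_{a'}\big(Y\cup(D\cap P_p),\;D\setminus P_p\big)$.

A $k$-small dominion $U\subseteq D$ survives step 1 because it is a trap. It survives step 2 because $U\setminus P_p$ is a $k$-small dominion of the query. This proves (F1).

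For (F2), partition $H$ by Lemma 3(b). Suppose that an iteration with $a'\ge|H_t|$ starts with $D\cap H_{<t}=\emptyset$. If $H_t$ meets $P_p$, step 1 removes it from $D$. Otherwise the query in step 2 respects $(N\cup H_{<t},H_t)$, and that step removes $H_t$. Earlier queries are irrelevant because there is no memory. Lemma 4 gives (F2).

Each priority multiplies the cost bound by $O(\log n)$, by the formula for the sum of $\sigma$. The form of the instructions is clear from the two constructions. ∎

### B. Levels for an Odd Least Priority

Let $p$ be odd and $\tau\le a$. For each term $y$ of $\sigma(a/\tau)$, create a *mixed* level of capacity $\tau$, followed by a *pure* level of capacity $2y\tau$. Append one more mixed level of capacity $\tau$. Number these levels $0,\dots,L-1$, and let $a_j$ be the capacity of level $j$. Then
$$L<4a/\tau,\qquad \tau\le a_j\le2a,\qquad A:=\sum_ja_j=\widetilde O(a).$$

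**Lemma 9.** *Let $(N,H)$ be a witness with $|H|\le a$ and all priorities of $H$ in $I$. Then $H$ is a disjoint union of possibly empty sets $H^0,\dots,H^{L-1}$ such that $(N\cup H^{<j},H^j)$ is a witness, $|H^j|\le a_j$, and $H^j\cap P_p=\emptyset$ for every pure level $j$.*

*Proof.* Scan the parts given by Lemma 3(b) in order, and close a group of parts as soon as it has at least $\tau$ vertices. The numbers $\lfloor g/\tau\rfloor$, for the sizes $g$ of the closed groups, are positive and have sum at most $a/\tau$. Lemma 4 assigns the groups, in order, to terms $y\ge\lfloor g/\tau\rfloor$. Then $g<2y\tau$.

If the last part of a group avoids $P_p$, put it on the pure level of the assigned term. The other parts have fewer than $\tau$ vertices in total and go on the preceding mixed level. Otherwise the last part is a single vertex, so the group has exactly $\tau$ vertices, and all of it goes on that mixed level. The vertices after the last closed group go on the final level.

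This preserves the order of the parts, so Lemma 3(a) and (b) give the witness property. ∎

Our filters for odd $p$ remember a labeling with values in $\{0,\dots,L\}$, initially zero. Labels never decrease, so there are at most $sL$ promotions of single vertices over all queries. Every pure level $j$ has its own $(a_j,k)$-filter $\mathcal F_j$ for $I\setminus\{p\}$.

These filters share one pool of memory sets. The filter $\mathcal F_j$ uses only the vertices of level $j$, and a promoted vertex is deleted from all sets of the pool. As no vertex returns to a level, every $\mathcal F_j$ behaves as if it had private memory.

During a query $(Y,Q)$, we use four *tests* on a set $Q'\subseteq Q_j$ with $j<L$.

- **(T1)** For pure $j$ and $Q'=Q_j$, return $(Q_j\cap P_p)\cup\mathcal F_j\big(Y\cup Q_{>j}\cup(Q_j\cap P_p),\;Q_j\setminus P_p\big)$.
- **(T2)** For mixed $j$, apply the basic $(\tau,k)$-filter for $I$ to $(Y\cup Q_{>j},Q')$. This costs $\widetilde O(\tau k)$.
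- **(T3)** For any $j$, apply the basic $(a',k)$-filter for $I$ to $(Y\cup Q_{>j},Q')$, where $a'\ge1$ is the least power of two that is at least $|Q'|$. This costs $\widetilde O(k(1+|Q'|))$.
- **(T4)** For any $j$, return $\mathsf{Sol}(Y\cup Q_{>j},Q')$.

**Lemma 10.** *(a) Suppose that a data structure changes labels only by promoting results of tests for the current labels, possibly on several levels at once, and answers each query with $Q_L$. Then it satisfies (F2).*

*(b) Let $j<L$ be the lowest level of a $k$-small dominion $U$ of $(Y,Q)$. If $U\cap Q_j\subseteq Q'$, the result of a test on $Q'$ contains $U\cap Q_j$.*

*Proof.* Part (b) follows from Observation 1 for dominions, together with (F1) or the maximality of $\mathsf{Sol}$.

For (a), partition $H$ by Lemma 9. We prove the invariant that every vertex of $H^j$ has level at most $j$. It implies $H\cap Q_L=\emptyset$.

While the invariant holds, $Y\cup Q_{>j}$ avoids $N\cup H^{\le j}$, and $Q_j$ avoids $N\cup H^{<j}$. Hence the instance of every test at level $j$ respects the fixed witness $(N\cup H^{<j},H^j)$. For (T1), this also uses $H^j\cap P_p=\emptyset$. By (F2), the results of (T1) and (T2) avoid $H^j$.

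By Lemma 3(a), $H^j\cap Q'$ is a 1-dominion towards $V\setminus(Y\cup Q_{>j}\cup Q')$. It has size at most $|Q'|$, so the results of (T3) and (T4) avoid $H^j$ too.

Thus a vertex of $H$ that is promoted from level $j$ belongs to some $H^i$ with $i>j$. The invariant is preserved. ∎

### C. Small Dominions

**Lemma 11.** *For all $a,k$ and $|I|=c$, there is an $(a,k)$-filter for $I$ with total cost $\widetilde O\big(k^{c+1}a^{-1/(2c+2)}\Lambda\big)$.*

*Proof.* We use induction on $c$. For $c=0$ the cost is $O(m)=O(\Lambda/a)$. For even $p$, apply Lemma 7.

Let $p$ be odd, and put $\alpha=1/(c+1)\le1/2$. Let $\tau$ be the least power of two that is at least $a^{1-\alpha}$, so that $L<4a^\alpha$. Use the levels of Section V-B, with the filters $\mathcal F_j$ given by induction.

*Algorithm description.* On a query, set $W\gets\emptyset$, perform $k$ rounds of the following steps, and return $Q_L$.

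1. *Lift.* Compute $K$ by Lemma 1(b). Apply (T1) to every pure level and (T2) to $K\cap Q_j$ for every mixed level $j$. Then promote all results and add them to $W$.
2. *Jump.* For $j=0,\dots,L-1$, promote the result of (T3) on $W\cap Q_j$.

The tests (T2) of one Lift are executed together. By Lemma 8 they follow the same instructions on disjoint sets, so one variable holds the union of the corresponding variables of all tests. Their steps involving $\Phi$ become one evaluation of $K\cap\Gamma(X)$, restricted to the mixed levels.

*Correctness.* Lemma 10(a) gives (F2). Let $U$ be a $k$-small dominion. We always have $U\subseteq K$. At the start of every round, either $U\subseteq Q_L$ or the lowest level of $U$ contains a vertex of $U\setminus W$. This is trivial in the first round. After every jump it follows from Lemmas 2 and 10(b).

By Lemma 10(b), Lift adds that vertex to $W$. If $U\not\subseteq Q_L$ held after $k$ rounds, then $U$ would have $k$ vertices in $W$ and one outside $W$. This contradicts $|U|\le k$ and proves (F1).

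*Symbolic operations.* Apart from the calls to the $\mathcal F_j$, one Lift costs
$$\widetilde O\big(k^2+L+\tau k(k+\sqrt L)\big)=\widetilde O(k^2a^{1-\alpha/2}).$$
There are $mk\le\Lambda/a$ rounds, so this contributes $\widetilde O(k^2a^{-\alpha/2}\Lambda)$.

Let $g_t$ count the promotions of single vertices during query $t$. Then $|W|\le g_t$ during this query. In one jump, a vertex of $W$ is tested at most once more than it is promoted. So one jump costs $\widetilde O(k(L+g_t))$. Since $\sum_tg_t\le sL$, all jumps together cost
$$\widetilde O\big(k^2L(m+s)\big)=\widetilde O(k^2a^{\alpha-1}\Lambda).$$

Each $\mathcal F_j$ is called once per round, and the calls of one round concern disjoint subsets of $Q$. The loads of these filters therefore sum to at most
$$As+k^2\sum_t\big(A+|Q^{(t)}|\big)=\widetilde O(k\Lambda).$$
By induction, they cost $\widetilde O(k^{c+1}\tau^{-1/(2c)}\Lambda)$ together.

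Finally, $(1-\alpha)/(2c)=\alpha/2=1/(2c+2)$ and $\alpha-1\le-\alpha/2$. All three contributions meet the claimed bound. ∎

### D. Dominions of Every Size

Put $\epsilon_0=1$ and $\epsilon_c=\epsilon_{c-1}/(8(c+1)^2)$.

**Lemma 12.** *Let $|I|=c$.*

*(a) For all $k\le a$, there is an $(a,k)$-filter for $I$ with total cost $\widetilde O(a^{-\epsilon_c}\Lambda)$.*

*(b) If $c\ge1$ and all priorities of $Q$ lie in $I$, then $\mathsf{Sol}(Y,Q)$ can be computed with $\widetilde O(1+|Q|^{2-\epsilon_{c-1}})$ operations.*

*Proof.* We use induction on $c$, for all games simultaneously. The case $c=0$ is as in Lemma 11. Let $c\ge1$ and write $\epsilon=\epsilon_{c-1}$.

*Part (a) for even $p$.* Lemma 7 and induction give the stronger bound $\widetilde O(a^{-\epsilon}\Lambda)$.

*Part (b).* Assume $Q\ne\emptyset$, and first let $p$ be even. Take a fresh copy of the filter just constructed, where $a=k$ is the least power of two that is at least $|Q|$. Ask the single query $(Y,Q)$. By (F1), the answer contains $\mathsf{Sol}(Y,Q)$. By (F2) for the witness $(V\setminus(Y\cup Q),\,Q\setminus\mathsf{Sol}(Y,Q))$, it contains nothing else. The load is $O(|Q|^2)$, which gives the bound.

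If $p$ is odd, exchange the players, add 1 to all priorities, and replace $Y$ by $V\setminus(Y\cup Q)$. Solve this instance and complement the answer in $Q$. Thus (b) does not depend on the remaining case of (a).

*Part (a) for odd $p$.* Let $\delta=1/(4(c+1)^2)$. If $k\le a^\delta$, Lemma 11 gives cost $\widetilde O(a^{-1/(4c+4)}\Lambda)$, which suffices.

Otherwise, use the levels of Section V-B with $\tau=k$. Since $a_j\ge k$, induction supplies the filters $\mathcal F_j$. On a query, treat $j=0,\dots,L-1$ in order. At level $j$, promote the result of the following test on $Q_j$:

- (T1) if $j$ is pure;
- (T4), computed by part (b), if $j$ is mixed and $|Q_j|\le k^{1+\epsilon/2}$;
- (T2) otherwise.

Then return $Q_L$. Lemma 10(a) gives (F2). By Lemma 10(b) and induction on $j$, a $k$-small dominion lies in $Q_{>j}$ after the turn of level $j$. This gives (F1).

Let $x_{t,j}$ be the size of $Q_j$ at its turn in query $t$. A vertex counted here either started the query at level $j$ or has just been promoted to it. Therefore
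$$k\sum_{t,j}x_{t,j}\le k\sum_t|Q^{(t)}|+ksL=O(\Lambda).\tag{3}$$
The loads of the $\mathcal F_j$ sum to at most $As+kmA+k\sum_{t,j}x_{t,j}=\widetilde O(\Lambda)$. By induction, these filters cost $\widetilde O(k^{-\epsilon}\Lambda)$ together.

A mixed level of size $x$ costs $\widetilde O(1+xk^{1-\epsilon/2})$ in both cases. Indeed, $x\le k^{1+\epsilon/2}$ implies $x^{2-\epsilon}\le xk^{1-\epsilon/2}$, and $x>k^{1+\epsilon/2}$ implies $k^2\le xk^{1-\epsilon/2}$. The overhead for visiting the levels is $\widetilde O(mL)=\widetilde O(\Lambda/k)$.

By (3), the total cost is $\widetilde O(k^{-\epsilon/2}\Lambda)$. This proves (a), because $k^{-\epsilon/2}\le a^{-\delta\epsilon/2}=a^{-\epsilon_c}$. ∎

**Theorem 4.** *For every fixed $d$, two-player parity games with $d$ priorities can be solved in the vertex-set model with $\widetilde O(n^{2-\epsilon})$ symbolic operations and symbolic space $\widetilde O(1)$, where $\epsilon=8^{1-d}(d!)^{-2}$.*

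*Proof.* Apply Lemma 12(b) to $(\emptyset,V)$, and note that $\epsilon=\epsilon_{d-1}$.

It remains to bound the space. A filter with an even least priority holds the memories of $O(\log n)$ filters with one priority fewer. A filter with an odd least priority holds one labeling and one shared pool, which is as large as the largest memory of its subfilters. So every memory has $\widetilde O(1)$ sets. At most $O(d)$ calls are active at once, and each uses $\widetilde O(1)$ further sets, including the temporary filter of part (b). ∎

**Corollary 1.** *Fix an $\omega$-regular objective over a finite set of vertex labels, or fix a $\mu$-calculus formula. There is an $\epsilon>0$ such that the almost-sure winning set in a stochastic game, respectively the set of states that satisfy the formula, can be computed with $O(n^{2-\epsilon})$ symbolic operations on $\widetilde O(1)$ vertex sets.*

*Proof.* For the objective, take the product with a deterministic parity automaton. Then apply the reduction of [9], which replaces each random vertex by a gadget of size $O(d)$ and turns almost-sure winning into winning in a two-player parity game. For the formula, take its model-checking game [12].

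In both cases we obtain a game with $O(1)$ priorities whose vertex set consists of $O(1)$ partial copies of $V$. The edges between two copies follow $E$ or the identity, restricted to Boolean combinations of the input sets. A vertex set of this game is a tuple of $O(1)$ subsets of $V$, and each symbolic operation on it takes $O(1)$ operations on the input. Theorem 4 applies, and a smaller $\epsilon$ absorbs the logarithms. ∎

## VI. Conclusion

Every fixed $\omega$-regular objective can be solved on stochastic games with truly subquadratically many symbolic operations and polylogarithmic symbolic space. For Büchi games, a gap remains between our bounds and the $\Omega(n)$ lower bound of [4]. It is also open whether the exponent $3/2$ can be reached without edge sets, and whether one exponent below 2 works for all fixed $d$. The model does not measure the size of decision diagrams, so the practical value of the jump technique remains to be tested by experiment.
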